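\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ud}{\underline{d}}

\title{Monochromatic configurations on a circle via doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $k\geq 3$ positive numbers with sum $1$. Suppose that, however a circle of length $1$ is two-coloured, some $k$ points of one colour cut it into arcs of these lengths, in some order. Damásdi, Frankl, Pach and Pálvölgyi proved that the numbers must then be proportional to $1,2,4,\dots,2^{k-1}$. Their proof depends on earlier theorems about Beatty sequences and balanced sequences.

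We give a short proof that uses no outside result. A necessary condition on the lengths is preserved when they are doubled modulo $1$, and this operation turns any counterexample into one whose shortest arc is twice as long.
\end{abstract}

\maketitle

\section{Introduction}

A 2021 problem of Tauraso in the \emph{American Mathematical Monthly} asks for a monochromatic convex pentagon of unit area in an arbitrary red-blue colouring of the plane. Stromquist found such a pentagon among the vertices of a regular $31$-gon, and his solution led him to a general conjecture; see \cite{DFPP} for the history.

\begin{conjecture}[Stromquist]\label{conj:stromquist}
Let $k\geq 3$. In every two-colouring of the vertices of a regular $(2^k-1)$-gon, some $k$ vertices of one colour cut the circumcircle into arcs whose lengths, suitably ordered, are proportional to $1,2,4,\dots,2^{k-1}$.
\end{conjecture}

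For $k=3$ this is a theorem of Bialostocki and Nielsen \cite{BN}, and it has been checked by computer for $k\leq 7$ \cite{DFPP}. This note concerns the converse.

Throughout, a \emph{$k$-tuple} is a sequence $\ud=(d_1,\dots,d_k)$ of real numbers with $k\geq 3$, $d_1\geq\dots\geq d_k>0$ and $d_1+\dots+d_k=1$. A \emph{copy} of $\ud$ is a set of $k$ points that cuts the circle $S=\mathbb{R}/\mathbb{Z}$ into arcs of lengths $d_1,\dots,d_k$, in any order. As in \cite{DFPP}, we say that $\ud$ is \emph{Ramsey} if every two-colouring of $S$ contains a monochromatic copy of it, and the \emph{$(k,2)$-power} is the $k$-tuple with $d_i=2d_{i+1}$ for all $i<k$. We give a new proof of the main theorem of Damásdi, Frankl, Pach and Pálvölgyi.

\begin{theorem}[\cite{DFPP}]\label{thm:main}
Every Ramsey $k$-tuple is the $(k,2)$-power, that is, it satisfies $d_i=\frac{2^{k-i}}{2^k-1}$ for $1\leq i\leq k$.
\end{theorem}

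For a positive integer $t$, the \emph{uniform colouring} $c_t$ makes $x\in S$ red if the fractional part $\{tx\}$ is less than $\frac12$, and blue otherwise. Like the original proof, ours needs only these colourings, so it gives the following stronger statement, also from \cite{DFPP}.

\begin{lemma}\label{lem:uniform}
A $k$-tuple that has a monochromatic copy in each of $c_1,c_2,\dots$ is the $(k,2)$-power.
\end{lemma}

Call a $k$-tuple $\ud$ \emph{roundable} if for every integer $t\geq 0$ there are integers $n_1(t),\dots,n_k(t)$ such that
\begin{equation}\label{eq:round}
|n_i(t)-td_i|<\tfrac12 \quad\text{for all } i,
\qquad\text{and}\qquad
n_1(t)+\dots+n_k(t)=t.
\end{equation}
It was observed in \cite{DFPP} that the hypothesis of Lemma~\ref{lem:uniform} implies \eqref{eq:round}; we include the short verification. The difficulty lies in the next statement.

\begin{theorem}\label{thm:round}
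Every roundable $k$-tuple is the $(k,2)$-power.
\end{theorem}

In \cite{DFPP}, condition \eqref{eq:round} is turned into a partition of $\mathbb{N}$ into Beatty sequences, and so into a special case of Fraenkel's conjecture. A theorem of Graham \cite{GRA} shows that the partition is periodic. The period is then proved to be symmetric, which allows a classification result of Altman, Gaujal and Hordijk \cite[Proposition~2.28]{AGH} on balanced sequences to be applied. A recent preprint of Tan and Zhang \cite{TZ} proves Fraenkel's conjecture in full. This gives another, much longer, route, through Graham's theorem, Fourier estimates and three finite verifications.

\smallskip
Our proof needs no rationality, periodicity or symmetry, and no classification result. It rests on the fact that roundable tuples are closed under doubling modulo $1$, which reduces the theorem to the single inequality $d_1\geq 2d_2$. To prove this inequality we use the sequence of indices considered in \cite{DFPP}, and the remark that its most frequent letter surrounds every other letter. Such remarks are standard for balanced sequences; see \cite{AGH} and \cite[Section~5]{GJWZ}. The doubling map also occurs in \cite[Section~3]{DFPP}, in the search for copies of the $(k,2)$-power, but we know of no earlier use of it to exclude other tuples.

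\section{Roundable tuples are $(k,2)$-powers}\label{sec:proof}

We first establish two properties of roundable tuples. From them we deduce Theorem~\ref{thm:round}, and then Lemma~\ref{lem:uniform}, which contains Theorem~\ref{thm:main}.

\begin{observation}\label{obs:double}
If $\ud$ is roundable, then $d_1>\frac12$, and the numbers
\[
2d_1-1,\ 2d_2,\ \dots,\ 2d_k,
\]
once sorted, form a roundable $k$-tuple. We call it the \emph{double} of $\ud$.
\end{observation}

\begin{proof}
Some $n_i(1)$ is at least $1$, so $d_1\geq d_i>\frac12$. Hence the listed numbers are positive. Their sum is $1$, and they satisfy \eqref{eq:round} with the integers $n_1(2t)-t,\,n_2(2t),\dots,n_k(2t)$.
\end{proof}

\begin{lemma}\label{lem:gap}
If $\ud$ is roundable, then $d_i\geq 2d_j$ whenever $i<j$.
\end{lemma}

\begin{proof}
We begin with $d_1\geq 2d_2$. As $n_i(t)$ is the integer nearest to $td_i$, it is non-decreasing in $t$. The sum of these integers grows by $1$ from $t-1$ to $t$, so exactly one of them grows, and it grows by $1$. Let $s_t$ be its index, and note that $s_1=1$. The letter $i$ occurs $n_i(t+\ell)-n_i(t)$ times among $s_{t+1},\dots,s_{t+\ell}$. Thus, by \eqref{eq:round},
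\begin{equation}\label{eq:window}
\text{the number of $i$'s in any $\ell$ consecutive terms differs from $\ell d_i$ by less than $1$.}
\end{equation}

Since $2d_1>1$, any two consecutive terms include a $1$, so every other letter stands between two $1$'s. The letter $3$ occurs, as $n_3(t)\to\infty$. Hence the block $1,3,1$ occurs. It contains no $2$, so \eqref{eq:window} gives $3d_2<1$. By \eqref{eq:window} again, no three consecutive terms contain two $2$'s. Therefore the blocks $1,2,1$ around the $2$'s are pairwise disjoint, and $n_1(t+1)\geq 2n_2(t)$ for all $t$. Dividing by $t$ and letting $t\to\infty$, we get $d_1\geq 2d_2$.

Now take any $i<j$. If $d_i\leq\frac12$, then $2d_i$ and $2d_j$ are two entries of the double, with the same ratio. Keep doubling until the larger of the two exceeds $\frac12$. It is then the first entry of a roundable tuple, so it is at least twice the other.
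\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Suppose that $\ud$ is a counterexample. Then at least one of the inequalities $d_i\geq 2d_{i+1}$, $1\leq i<k$, is strict. Adding them gives $1-d_k>2(1-d_1)$, that is,
\[
2d_1-1>d_k.
\]
In the double of $\ud$, the entry $2d_1-1$ is thus more than half of the entry $2d_k$. By Lemma~\ref{lem:gap}, applied to the double, it cannot be smaller than $2d_k$. So the smallest entry of the double is $2d_k$.

If the double were the $(k,2)$-power, we would have $(2^k-1)d_k=\frac12$, contradicting \eqref{eq:round} for $t=2^k-1$. Hence the double is another counterexample, and its smallest entry is twice that of $\ud$. Repeating this eventually gives an entry greater than $1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
By Theorem~\ref{thm:round}, it is enough to check \eqref{eq:round}, which is trivial for $t=0$. For $t\geq 1$, take a monochromatic copy of $\ud$ in $c_t$, and let its arc of length $d_i$ run from $p_i$ to $p_i+d_i$. Put
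\[
e_i=\{t(p_i+d_i)\}-\{tp_i\}.
\]
The two ends of the arc have the same colour, so $|e_i|<\frac12$. Each point of the copy begins one arc and ends another, so $e_1+\dots+e_k=0$. Therefore the integers $n_i(t)=td_i-e_i$ satisfy \eqref{eq:round}.
\end{proof}

\section{Concluding Remarks}

The assumption $k\geq 3$ was used only once, to find the block $1,3,1$. It cannot be dropped, since the pair $(\frac35,\frac25)$ satisfies \eqref{eq:round}.

Although Theorem~\ref{thm:main} no longer depends on it, the special case of Fraenkel's conjecture in \cite[Theorem~1.5]{DFPP} also follows from Theorem~\ref{thm:round}. It says that if $k\geq 3$, $0<\alpha_1<\dots<\alpha_k$, and the sequences $\lfloor\alpha_i(n+\frac12)\rfloor$, $n\geq 0$, partition the non-negative integers, then the numbers $d_i=1/\alpha_i$ form the $(k,2)$-power.

To see this, note that $\alpha_i>1$, as no sequence contains every non-negative integer. So the $i$-th sequence takes exactly $n_i(t)=\lceil td_i-\frac12\rceil$ values below $t$, and $\sum_i n_i(t)=t$. It follows that $\sum_i d_i=1$, and that the errors $e_i(t)=td_i-n_i(t)\in(-\frac12,\frac12]$ have sum $0$ for every $t\geq 0$. It remains to rule out $e_i(t)=\frac12$. Fix $t\geq 1$. By Dirichlet's theorem on simultaneous approximation, some positive multiple $q$ of $2t$ brings all the numbers $qd_i$ as close to integers as we wish. For such a $q$, the integer $e_i(t)+e_i(q-t)-e_i(q)$ equals $1$ if $e_i(t)=\frac12$, and $0$ otherwise. These integers have sum $0$, so the first case never occurs, and $\ud$ is roundable.

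\end{document}
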